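\documentclass[twoside]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\newcommand{\lra}{\longrightarrow}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Free Flags of Small Rank in Dimension Five and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any local ring of dimension $d\ge 5$ in which $2$ is a unit, we construct a
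differential module with a free flag, nonzero homology of finite length, and
rank less than $2^d$. This disproves the rank conjecture of Avramov, Buchweitz
and Iyengar in dimensions $5$, $6$ and $7$, where it was open. The ranks there are
$30$, $60$ and $116$. Over a regular ring the homology can be taken to be the
residue field.
\end{abstract}

\maketitle

\section*{Introduction}

A free complex that is exact outside a subset of high codimension cannot be
small. The expected bound is $2^d$ in codimension $d$, the rank of the Koszul
complex. This number appears in the conjectures of Carlsson \cite{carlsson} and
Halperin \cite{halperin} on free group actions, and Walker \cite{walker} proved
that it bounds from below the sum of the Betti numbers of a nonzero module of
finite length over a $d$-dimensional regular local ring in which $2$ is a unit.
Avramov, Buchweitz and Iyengar \cite{abi} brought these questions into one
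framework, that of {\em differential modules with a free flag}, or equivalently
of strictly upper triangular matrices of square zero. They conjectured that
over a local ring of dimension $d$ such a matrix has size at least $2^d$ as soon
as its homology is nonzero of finite length, and they proved this for $d\le 3$
under mild assumptions on the ring.

Two later results frame the problem. Iyengar and Walker \cite{iw} found
counterexamples for $d\ge 8$ when the residue characteristic is not $2$.
VandeBogert \cite{vandebogert} proved the conjecture in all dimensions for
regular rings of characteristic $2$. Away from residue characteristic $2$ this
left the dimensions $4\le d\le 7$ undecided. We show that the conjecture fails
for every $d\ge5$. Our method does not decide the case $d=4$. The examples are
not complexes, so they say nothing about the conjecture for complexes in
dimensions $6$ and $7$, or about the conjectures on group actions.

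The examples of \cite{iw} come from the Lefschetz property of an exterior
algebra. Ours start from a known deformation of the Koszul complex on two
elements, see \cite[\S5]{abi}, \cite{bd}, \cite{be}. It has rank $4$. The new
observation is that its direct sum with its own suspension is homotopy equivalent
to a module with a free flag of rank $6$. In dimension five there is for the first
time room to use this saving inside a Koszul complex.

Section 1 collects definitions and the basic examples. Section 2 recalls the
conjecture and states the main theorem. Section 3 contains the saving just
described, and Section 4 counts how often it can be made, which proves the theorem.
In Section 5 we show that our flags have asymptotically the least possible rank in
their homotopy class. Section 6 explains why no complex can replace our example
in dimension five.

\section{Preliminaries}

{\bf Differential modules.}
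All rings are commutative and noetherian. A {\em differential module} over $R$ is
an $R$-module $D$ with an endomorphism $\delta$ such that $\delta^2=0$. No grading
is assumed. Its homology is $H(D)=\ker\delta/\operatorname{im}\delta$, and its
{\em suspension} is $\Sigma D=(D,-\delta)$. Morphisms commute with $\delta$. Two
morphisms are {\em homotopic} if they differ by $\delta s+s\delta$ for some
$R$-linear map $s$, and $D$ is {\em contractible} if its identity is homotopic to zero.
A short exact sequence of differential modules gives a periodic long exact
sequence in homology.

A {\em free flag} on $D$ is a finite filtration
$0=D^0\subset D^1\subset\dots\subset D^l=D$ whose quotients are free of finite
rank and for which $\delta D^i\subset D^{i-1}$. Such a flag exists if and only if $D$ has a
{\em triangular basis}, that is, an ordered basis $e_1,\dots,e_r$ with
\[ \delta e_j\in Re_1+\dots+Re_{j-1}\qquad\text{for all } j\,.\]
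We will use the following case of \cite[Theorem 2.3]{abi}.

\begin{theorem}\label{contract}
A differential module with a free flag and zero homology is contractible.
\end{theorem}

{\bf Cancellation.}
A unit in the matrix of $\delta$ allows one to split off two basis elements. In
general this destroys the flag. Call two {\em consecutive} members $e_j,e_{j+1}$ of
a triangular basis a {\em cancelling pair} if the coefficient of $e_j$ in
$\delta e_{j+1}$ is a unit.

\begin{lemma}\label{cancel}
Let $D$ be a differential module that is free of finite rank $r$.

{\rm (i)} If $e$ and $\delta e$ are part of a basis, then $E=Re\oplus R\,\delta e$
is contractible and $D\cong E\oplus D/E$ as differential modules.

{\rm (ii)} If $D$ has a triangular basis containing $m$ disjoint cancelling pairs,
then $D$ is homotopy equivalent to a differential module with a free flag of rank
$r-2m$.
\end{lemma}

{\bf Proof:}
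(i) A contraction $s$ of $E$ is given by $s(\delta e)=e$ and $s(e)=0$. Choose an
$R$-linear projection $\pi:D\lra E$. Then $\delta s\pi+s\pi\delta$ commutes with
$\delta$ and restricts to the identity on $E$, so it splits the inclusion.

(ii) Let $e_j,e_{j+1}$ be one of the pairs. Replacing $e_j$ by $\delta e_{j+1}$
gives another basis, so (i) applies to $e=e_{j+1}$. The quotient $D/E$ is free on
the images of the $e_i$ with $i\neq j,j+1$. In this quotient $e_{j+1}$ is zero and
$e_j$ is a linear combination of $e_1,\dots,e_{j-1}$. These substitutions affect
$\delta e_i$ only for $i>j+1$, and among the remaining basis elements they change
only the coefficients of $e_1,\dots,e_{j-1}$. Hence the remaining basis is triangular
and the other pairs are still cancelling pairs. Now use induction on $m$.
\hfill $\Diamond$\\

{\bf Products with complexes.}
For a bounded complex $(C,\partial)$ of finitely generated free modules and a
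differential module $D$, let $C\boxtimes D$ be $\bigoplus_i C_i\otimes_R D$ with
\[ \delta(\gamma\otimes v)=\partial \gamma\otimes v+(-1)^i\,\gamma\otimes\delta v\,,
\qquad \gamma\in C_i\,,\]
as in \cite[\S1]{abi}. We write $K(z_1,\dots,z_n)$ for the Koszul complex. We need
three properties.

\begin{enumerate}[\rm(P1)]
\item The product commutes with base change, and
$(C\otimes C')\boxtimes D\cong C\boxtimes(C'\boxtimes D)$.
\item If $C$ or $D$ is contractible, then so is $C\boxtimes D$.
\item If $z$ is a nonzerodivisor on $H(D)$, then $H(K(z)\boxtimes D)\cong H(D)/zH(D)$.
\end{enumerate}

The first is immediate. For the second, a contraction $s$ of $C$ gives the contraction
$\gamma\otimes v\mapsto s\gamma\otimes v$, and a contraction $s$ of $D$ gives
$\gamma\otimes v\mapsto(-1)^i\gamma\otimes sv$. The third follows from the exact sequence
$0\to D\to K(z)\boxtimes D\to\Sigma D\to0$, whose connecting map is
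multiplication by $z$.

\begin{examples}\label{basic}
Both of the following are well known; see \cite[\S5]{abi}, \cite{bd}, \cite{be}.
Fix $x,y\in R$.

(i) For $\lambda\in R$ let $B_\lambda$ be the differential module with triangular
basis $u,a,b,c$ and
\[ \delta u=0\,,\qquad \delta a=xu\,,\qquad \delta b=yu\,,\qquad
\delta c=xb-ya+\lambda u\,.\]
For $\lambda=0$ this is the Koszul complex of $x,y$. Suppose that $x,y$ is a regular
sequence, or that one of $x,y$ is a unit. Then a cycle cannot involve $c$, and its
component in $Ra\oplus Rb$ is a multiple of $xb-ya$. The cycles are therefore
$Ru\oplus R\,\delta c$, the boundaries are $(x,y)u\oplus R\,\delta c$, and
\[ H(B_\lambda)\cong R/(x,y)\,.\]
In particular $B_\lambda$ is contractible if $x$ or $y$ is a unit, by Theorem
\ref{contract}. For arbitrary $x,y$, changing the signs of $a$ and $b$ gives an
isomorphism
\[ \Sigma B_\lambda\cong B_{-\lambda}\,.\]

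(ii) In $B_1$ the elements $c$ and $\delta c$ are part of a basis. By Lemma
\ref{cancel}(i), $B_1$ is the direct sum of a contractible module and of $R^2$ with
the differential
\[ \Theta=\left(\begin{array}{cc} xy&y^2\\-x^2&-xy\end{array}\right).\]
Here $u$ and $c$ are not consecutive, and the triangular shape has been lost.
\end{examples}

\section{The rank conjecture}

Let $(R,\m,k)$ be a local ring of dimension $d$. The Koszul complex on a system of
parameters has a free flag, nonzero homology of finite length, and rank $2^d$.
The question is whether anything smaller has these properties.

\begin{conjecture}[{\cite[Conjecture 5.3]{abi}}]\label{conj}
If a differential $R$-module $D$ has a free flag and $H(D)$ is nonzero of finite
length, then $\rank D\ge2^d$.
\end{conjecture}

Example \ref{basic}(ii), with $x,y$ a regular sequence in a ring of dimension two, shows
that the flag cannot be dispensed with. The two results mentioned in the
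introduction read as follows.

\begin{theorem}[\cite{iw}]
If $R$ is regular, $\operatorname{char}k\neq2$ and $d\ge8$, then there is a bounded
complex of finitely generated free $R$-modules with nonzero homology of finite
length and total rank less than $2^d$.
\end{theorem}

\begin{theorem}[\cite{vandebogert}]\label{chartwo}
Conjecture \ref{conj} holds if $R$ is regular of characteristic $2$.
\end{theorem}

For $d\ge3$ put
\[ r(d):=3\cdot2^{d-2}+2\binom{d-2}{\lfloor d/2\rfloor-1}\,.\]
The first values are:
\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline d&3&4&5&6&7&8\\
\hline r(d)&8&16&30&60&116&232\\
\hline 2^d&8&16&32&64&128&256\\
\hline
\end{array}
\]
\smallskip

{\bf Main Theorem.} {\em Let $(R,\m,k)$ be a local ring of dimension $d\ge5$ with
$\operatorname{char}k\ne2$, and let $x_1,\dots,x_d$ be a system of parameters.
There is a differential $R$-module $D$ with a free flag such that:}
\begin{enumerate}[\rm(i)]
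\item $\rank D=r(d)<2^d$;
\item {\em $H(D)$ is nonzero and has finite length;}
\item {\em if $R$ is Cohen--Macaulay, then $H(D)\cong R/(x_1,\dots,x_d)$.}
\end{enumerate}
{\em In particular, Conjecture \ref{conj} fails over every such ring.}\\

If $R$ is regular and the $x_i$ generate $\m$, then $H(D)\cong k$. So $D$ is smaller than the
minimal free resolution of its own homology, which has total rank $2^d$.

\section{A module and its suspension}

From now on $2$ is a unit in $R$. Write $u',a',b',c'$ for the basis of $B_1$ and
$u'',a'',b'',c''$ for the basis of $B_{-1}\cong\Sigma B_1$. For each of the four letters
$v$ put
\[ v_+:=v'+v''\,,\qquad v_-:=v'-v''\,.\]

\begin{lemma}\label{six}
The sequence
\[ u_+,\;a_+,\;b_+,\;u_-,\;c_+,\;a_-,\;b_-,\;c_- \]
is a triangular basis of $B_1\oplus B_{-1}$, and $u_-,c_+$ is a cancelling pair.
\end{lemma}

{\bf Proof:} The eight elements form a basis because $2$ is a unit. We have
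$\delta u_\pm=0$, $\delta a_\pm=xu_\pm$ and $\delta b_\pm=yu_\pm$. Adding and subtracting
\[ \delta c'=xb'-ya'+u'\,,\qquad \delta c''=xb''-ya''-u''\]
gives
\[ \delta c_+=xb_+-ya_++u_-\,,\qquad \delta c_-=xb_--ya_-+u_+\,.\]
Both assertions can be read off from these formulas. \hfill $\Diamond$\\

The change of basis has moved the unit entries from the corners of the two blocks
to positions between the blocks. One of them can now be cancelled without harming
the flag, which leaves a flag of rank $6$.

\begin{remark}
This is the only step of the construction that uses the invertibility of $2$. In
characteristic $2$ one has $B_1=B_{-1}$, and Theorem \ref{chartwo} shows that the
Main Theorem does not extend to that case.
\end{remark}

{\bf The construction.} Given elements $x,y,z_1,\dots,z_n$ of $R$, we put
\[ F:=K(z_1,\dots,z_n)\boxtimes B_1\,.\]
This module has rank $2^{n+2}$. It is built from copies of $B_1$ and $B_{-1}$, one
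for each subset of $\{1,\dots,n\}$. We look for places where the direct sum
$B_1\oplus B_{-1}$ occurs as a subquotient.\\

{\bf Definition:} A total ordering of the subsets of $\{1,\dots,n\}$ is
{\em admissible} if every set comes after all of its proper subsets. Two sets
form a {\em good pair} if they are consecutive in the ordering, neither contains
the other, and their cardinalities have opposite parity.

\begin{proposition}\label{pairs}
If there is an admissible ordering with $m$ disjoint good pairs, then $F$ is homotopy
equivalent to a differential module with a free flag of rank $2^{n+2}-2m$.
\end{proposition}

{\bf Proof:} Let $e_I$, for $I\subset\{1,\dots,n\}$, be the standard basis of the
Koszul complex. As an $R$-module, $F$ is the direct sum of the blocks
$F_I=e_I\otimes B_1$. In $F_I$ we choose the basis
\[ u_I=e_I\otimes u\,,\quad a_I=(-1)^{|I|}e_I\otimes a\,,\quad
b_I=(-1)^{|I|}e_I\otimes b\,,\quad c_I=e_I\otimes c\,.\]
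Modulo the blocks $F_J$ with $J\subsetneq I$ we then have
\begin{equation}\label{block}
\delta u_I\equiv0\,,\quad \delta a_I\equiv xu_I\,,\quad \delta b_I\equiv yu_I\,,\quad
\delta c_I\equiv xb_I-ya_I+(-1)^{|I|}u_I\,.
\end{equation}

Cut the ordered list of subsets into segments, namely the $m$ good pairs and the
remaining single sets. Let $F^t$ be the sum of the blocks belonging to the first $t$
segments. Suppose that $I$ lies in the $t$-th segment. A proper subset of $I$ comes before
$I$, and it cannot be the partner of $I$ in a good pair. So it lies in an earlier
segment. It follows that the $F^t$ are differential submodules and that
\eqref{block} describes the differential of $F^t/F^{t-1}$.

For a single set this quotient is $B_1$ or $B_{-1}$, and we take the basis
$u_I,a_I,b_I,c_I$. For a good pair it is $B_1\oplus B_{-1}$, by the parity
condition, and we take the basis of Lemma \ref{six}. Writing these bases one
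after the other gives a triangular basis of $F$ with $m$ disjoint cancelling pairs.
Lemma \ref{cancel}(ii) finishes the proof. \hfill $\Diamond$

\begin{example}\label{thirty}
For $n=3$ the ordering
\[ \emptyset,\;\{1\},\;\{2\},\;\underline{\{1,2\},\;\{3\}},\;\{1,3\},\;\{2,3\},\;\{1,2,3\}\]
is admissible, and the underlined sets form a good pair. This gives a free flag of
rank $30$. For $n\le2$ there are no good pairs, since the only two incomparable
sets, $\{1\}$ and $\{2\}$, have the same cardinality.
\end{example}

\section{Ordering the subsets}

\begin{lemma}\label{count}
For $n\ge1$ there is an admissible ordering with
\[ m=2^{n-1}-\binom{n}{\lfloor n/2\rfloor}\]
disjoint good pairs. This number is positive for $n\ge3$.
\end{lemma}

{\bf Proof:} Give the element $n$ weight $2$ and all other elements weight $1$. The weight
of a set is the sum of the weights of its elements. A proper subset has smaller weight.
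Hence any ordering by increasing weight is admissible, and distinct sets of equal
weight are incomparable.

Put $t_i=\binom{n-1}{i}$, with $t_i=0$ unless $0\le i\le n-1$. Among the sets of weight $i$
there are $t_i$ that do not contain $n$, and these have cardinality $i$. There are
$t_{i-2}$ that do contain $n$, and these have cardinality $i-1$. Pairing sets of
the first kind with sets of the second kind as long as possible, we can order the
sets of weight $i$ so as to obtain $\min(t_i,t_{i-2})$ disjoint good pairs. In total
we get
\[ m=\sum_i\min(t_i,t_{i-2})=2^{n-1}-\sum_i\max(t_i-t_{i-2},0)\,.\]
The sequence $t_i$ is unimodal, and so are its subsequences of even and of odd
index. The last sum therefore telescopes to the largest $t_i$ of even index plus
the largest $t_i$ of odd index. With $j=\lfloor n/2\rfloor$ these are $t_{j-1}$ and $t_j$ in some
order, and $t_{j-1}+t_j=\binom nj$. Finally, for $n\ge3$ the summand $\min(t_2,t_0)$
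equals $1$, so $m>0$. \hfill $\Diamond$\\

{\bf Proof of the Main Theorem:} Put $n=d-2$ and rename the parameters
$x,y,z_1,\dots,z_n$. Let $F$ be the module of Section 3. By Proposition \ref{pairs} and
Lemma \ref{count}, it is homotopy equivalent to a module $D$ with a free flag of rank
\[ 2^{d}-2m=2^{n+2}-2^{n}+2\binom{n}{\lfloor n/2\rfloor}=r(d)\,,\]
where $m>0$. This proves (i).

Let $\p\ne\m$ be a prime ideal. One of the parameters is a unit in $R_\p$. If it is
some $z_i$, the localized Koszul complex is contractible. If it is $x$ or $y$, the
localization of $B_1$ is contractible by Example \ref{basic}(i). In either case
$F_\p$ is contractible by (P1) and (P2). So the finitely generated module
$H(D)\cong H(F)$ has finite length.

All parameters vanish in $k$. Hence $F\otimes_Rk$ is a direct sum of $2^n$ modules of the form
$B_{\pm1}\otimes_Rk$, each with two-dimensional homology. Thus $F$ is not contractible, and
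neither is $D$. Theorem \ref{contract} gives $H(D)\neq0$, and (ii) is proved.

If $R$ is Cohen--Macaulay, the parameters form a regular sequence. Then
$H(B_1)\cong R/(x,y)$, and (iii) follows from (P1) and $n$ applications of (P3).
\hfill $\Diamond$

\section{A lower bound}

The ratio $r(d)/2^d$ tends to $3/4$. One may ask whether a better choice of flag, not
necessarily obtained by cancellation, would lower this limit. We show that it
would not. In this section $R$ is a regular local ring of dimension $d=n+2$ in which $2$ is a
unit, the elements $x,y,z_1,\dots,z_n$ generate $\m$, and $F$ is the module of Section 3.

For differential modules $D$ and $G$ consider the $2$-periodic complex that has
$\Hom_R(D,G)$ in every spot and whose maps are alternately
\[ \varphi\mapsto\delta\varphi-\varphi\delta\qquad\text{and}\qquad
\varphi\mapsto\delta\varphi+\varphi\delta\,.\]
Let $\ell(D,G)$ be the sum of the lengths of its two homology modules. This number
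is additive on direct sums and does not change when $D$ is replaced by $\Sigma D$.

\begin{lemma}\label{ell}
The number $\ell(D,G)$ does not change if $D$ is replaced by a homotopy equivalent module.
If $D$ has a free flag, then
\[ \ell(D,G)\le2\cdot\rank D\cdot\length H(G)\,.\]
\end{lemma}

{\bf Proof:} Let $\varphi$ be a cycle, so that $\delta\varphi=\epsilon\varphi\delta$ with
$\epsilon=\pm1$. For any $R$-linear map $s$ into the source of $\varphi$ we have
\[ \varphi(\delta s+s\delta)=\epsilon\bigl(\delta(\varphi s)+\epsilon(\varphi s)\delta\bigr)\,,\]
and this is a boundary. So homotopic morphisms induce the same maps on homology, which
gives the first claim. A triangular basis of $D$ induces a filtration of the periodic
complex with $\rank D$ quotients. Each quotient is the complex belonging to the pair
$(R,G)$, where $R$ has zero differential, and $\ell(R,G)=2\length H(G)$.
\hfill $\Diamond$

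\begin{theorem}\label{lower}
Every differential module with a free flag that is homotopy equivalent to $F$ has rank
at least $3\cdot2^{d-2}$.
\end{theorem}

{\bf Proof:} Put $S=R/(z_1,\dots,z_n)$, a regular local ring of dimension two, and
$G=(S^2,\Theta)$. By Examples \ref{basic}, $G$ is homotopy equivalent to
$B_1\otimes_RS$ and $H(G)\cong k$. The module $F\otimes_RS$ is a direct sum of $2^n$ modules, each
equal to $B_1\otimes_RS$ or to its suspension. As
$\Hom_R(F,G)=\Hom_S(F\otimes_RS,G)$, we find
\[ \ell(F,G)=2^n\,\ell(G,G)\,.\]
By Lemma \ref{ell} it remains to show that $\ell(G,G)\ge6$.

Decompose the $2\times2$ matrices over $S$ as $S\cdot1\oplus\sltwo$. For
$\varphi\in\sltwo$ one has $\Theta\varphi+\varphi\Theta=\tr(\Theta\varphi)\cdot1$. So
$\ell(G,G)$ is the total length of the homology of the complex
\[ 0\lra S\xrightarrow{\;2\Theta\;}\sltwo\xrightarrow{\;[\Theta,-]\;}\sltwo
\xrightarrow{\;\tr(\Theta\,-)\;}S\lra0\,.\]
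In the coordinates $\varphi=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&-\alpha\end{smallmatrix}\right)$
we have
\[ \tr(\Theta\varphi)=2xy\,\alpha-x^2\beta+y^2\gamma\,,\]
and $[\Theta,\varphi]$ has the coordinates
\[ \beta\,(x^2,\,2xy,\,0)+\gamma\,(y^2,\,0,\,-2xy)-2\alpha\,(0,\,y^2,\,x^2)\,.\]
Thus the image of $[\Theta,-]$ is the module of Koszul relations of the sequence
$2xy,-x^2,y^2$. The two rightmost homology modules are therefore the Koszul homology
modules $H_0$ and $H_1$ of this sequence. The first is $S/(x,y)^2$, of length $3$. The
higher Koszul homology vanishes, since the three elements generate an ideal of grade two.
The Euler characteristic is zero, since there are more elements than $\dim S$; see
\cite[Theorems 1.6.17 and 4.7.6]{bh}. Hence $H_1$ has length $3$ as well.
\hfill $\Diamond$

\begin{corollary}
For $d\ge5$, the least rank of a free flag in the homotopy class of $F$ lies between
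$3\cdot2^{d-2}$ and $r(d)$. It is thus $\left(\frac34+O(d^{-1/2})\right)2^d$.
\hfill $\Diamond$
\end{corollary}

\section{Comparison with complexes}

A bounded complex of finitely generated free modules has a free flag, given by the
homological degree, and the examples of \cite{iw} are of this kind. In dimension five no such
example exists. This follows quickly from the theorems of Evans--Griffith and Walker,
and is probably known to experts. We include the argument because it shows that Conjecture
\ref{conj} and its restriction to complexes have different answers over one and the
same ring.

\begin{proposition}
Let $R$ be a regular local ring of dimension $5$ that contains a field of characteristic
different from $2$. A bounded complex $C$ of finitely generated free $R$-modules with
nonzero homology of finite length has total rank at least $32$.
\end{proposition}

{\bf Proof:} We may assume that $C$ is minimal and lives in degrees $0,\dots,L$, with
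$C_0\ne0\ne C_L$. Let $\rho_i$ be the rank of $\partial_i:C_i\lra C_{i-1}$. As $C$ is
exact over the field of fractions, its total rank is $2\sum_i\rho_i$.

By the acyclicity lemma \cite{ps}, a complex of finitely generated free $R$-modules in
degrees $0,\dots,5$ has no homology in positive degrees as soon as that homology has finite
length. So if $L\le5$, then $C$ is the minimal resolution of a nonzero module of finite
length, and the bound is Walker's theorem \cite{walker}.

Let $L\ge6$. For the same reason, $C_L\lra\cdots\lra C_{L-5}$ is the minimal
resolution of a module of projective dimension $5$. Its third and fourth syzygies are
the images of $\partial_{L-2}$ and $\partial_{L-1}$, and they are not free. The syzygy
theorem \cite{eg} says that a non-free $j$-th syzygy over $R$ has rank at least $j$. Hence
\[ \rho_{L-2}\ge3\,,\qquad\rho_{L-1}\ge4\,,\qquad\rho_L\ge1\,.\]
The dual complex is again minimal with homology of finite length, and it gives
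$\rho_3\ge3$, $\rho_2\ge4$ and $\rho_1\ge1$. The six indices are distinct, so
$\sum_i\rho_i\ge16$. \hfill $\Diamond$\\

We end by returning to Example \ref{thirty}. Over $\mathbb C[[x_1,\dots,x_5]]$ it gives a
strictly upper triangular $30\times30$ matrix of square zero with homology $\mathbb C$,
while every finite free complex with nonzero homology of finite length has total rank at
least $32$. With four variables there is no good pair. In that case the module $F$ has a flag
of rank $16$, and Theorem \ref{lower} only excludes flags of rank less than $12$ in its
homotopy class. We do not know whether $16$ can be lowered for this module, or whether
Conjecture \ref{conj} holds in dimension four.

\end{document}
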